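\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{center}
\bf\Large On intersections of three quadrics having only nodes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We work over $\C$. For $n\ge5$, let $\mu(n)$ be the largest number of nodes
(ordinary double points) on a complete intersection of three quadrics in
$\PP^n$ with no other singularities.

The corresponding number for cubic hypersurfaces is known in every dimension:
Varchenko's bound \cite{Va} is attained by examples of Segre, Kalker and
Goryunov \cite{Go}. For three quadrics, the case $n=5$ concerns K3 surfaces, and
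$\mu(5)=16$ (Kummer, Nikulin \cite{Ni}). The case $n=6$ concerns Fano
threefolds, and a general inequality of Namikawa \cite{Na} gives $\mu(6)\le33$.
For odd $n$, the vanishing cycles of the nodes span a definite subspace of the
primitive cohomology of a smoothing. With the Hodge numbers of \cite{OG}, this
gives $\mu(n)\le\frac34(n^2-1)+1$. We know of no earlier determination of
$\mu(n)$ for any $n\ge7$, nor of its asymptotic behavior.

Put
$$\beta(n)=4\left\lfloor\frac{n+1}{3}\left\lfloor\frac n2\right\rfloor\right\rfloor .$$
We prove that for every $n\ge5$,
$$\beta(n)-\frac{n+1}{3}\ \le\ \mu(n)\ \le\ \beta(n).$$
{\it In particular, $\mu(n)=\frac23n^2+O(n)$.} We also obtain the following
exact values, the first two of which are included for completeness.
$$\begin{array}{c|ccccccc}
n&5&6&7&8&9&15&17\\ \hline
\mu(n)&16&27&32&48&52&148&192\\
\beta(n)&16&28&32&48&52&148&192
\end{array}$$
For the other values of $n$ we do not close the gap between the two bounds.

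The proofs use the discriminant curve of the net of quadrics. Its relation to
the base locus and to theta-characteristics is classical; see Beauville
\cite{Be1}. The closest earlier work is that of Wall \cite{Wa1,Wa2}, who
compares the singularities of the base locus with those of the discriminant. The
local results of \S\S2--3 belong to that theory, and we prove them in the form
we need. The upper bound then follows from the genus formula and a parity
condition, which says that certain nodes of the discriminant form a word in a
binary code. For the lower bound we realize suitable words by explicit symmetric
matrices.

\section{Basic tools and notation}

Put $d=n+1$ and $V=\C^d$. A {\it net\/} is a family of symmetric bilinear forms
$Q_\lambda$ on $V$, depending linearly on $\lambda\in\C^3$. We also view
$Q_\lambda$ as a map $V\to V^*$. Let $X\subset\PP(V)$ be the base scheme of the
net, and let $\Delta\subset\PP^2$ be given by $\det Q_\lambda=0$. To say that
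$X$ has a {\it node\/} at $x$ will include the requirement that $X$ has
codimension $3$ there.

For $\lambda\in\PP^2$, put $Z_\lambda=X\cap\PP(\ker Q_\lambda)$. The union of
the $Z_\lambda$ is the set of points at which the differentials of the three
equations of $X$ are dependent. Elsewhere $X$ is smooth of codimension $3$.

For the rest of this section, fix $\lambda\in\Delta$, and choose generators
$Q_0,Q_1,Q_2$ of the net with $Q_0=Q_\lambda$. Let $K=\ker Q_0$, and let
$r=\dim K$ be the {\it corank}. Let $A_1,A_2$ be the restrictions of $Q_1,Q_2$
to $K$. Then $Z_\lambda$ is the base scheme of the pencil $sA_1+tA_2$ on
$\PP(K)$. Let $Q_0^*$ be the quadratic form inverse to $Q_0$. It is defined on
the annihilator $K^\perp\subset V^*$.

For $x\in Z_\lambda$, represented by a vector which we also call $x$, define
$$U_x=\{(s,t)\in\C^2:\ (sQ_1+tQ_2)x\in K^\perp\},\qquad
\gamma_x(s,t)=Q_0^*\bigl((sQ_1+tQ_2)x\bigr).$$
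Thus $\gamma_x$ is a quadratic form on $U_x$. The space $U_x$ is the kernel of
the map $\C^2\to(K/\C x)^*$ given by $A_1x$ and $A_2x$. Hence $\dim U_x=3-r$ if
and only if this map is onto, that is, if and only if $x$ is a reduced isolated
point of $Z_\lambda$.

\begin{lemma}\label{node}
Let $x\in Z_\lambda$. Then $X$ has a node at $x$ if and only if $\dim U_x=3-r$
and $\gamma_x$ is nondegenerate. In that case $x\notin Z_{\lambda'}$ for
$\lambda'\ne\lambda$.
\end{lemma}

\begin{proof}
Each of the two conditions implies that $Q_1x$ and $Q_2x$ are independent. For
the first, this holds because a node is a hypersurface singularity. For the
second, a linear relation would be an element of the radical of $\gamma_x$.
Independence gives the last assertion, and we assume it from now on.

The scheme $Q_1=Q_2=0$ is then smooth at $x$, with tangent space $T/\C x$, where
$T=\ker(Q_1x)\cap\ker(Q_2x)$. In it, $X$ is cut out by $Q_0$, and $Q_0x=0$. So
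$x$ is a node if and only if the radical $R$ of $Q_0|_T$ equals $\C x$.

A vector $v\in T$ lies in $R$ if and only if
$$Q_0v=(sQ_1+tQ_2)x \eqno(*)$$
for some $(s,t)$. This pair is unique and lies in $U_x$. We get a linear map
$R\to U_x$ with kernel $K\cap T$. This kernel equals $\C x$ exactly when
$\dim U_x=3-r$.

It remains to see that the image of $R\to U_x$ is the radical of $\gamma_x$.
Given $(s,t)\in U_x$, the solutions $v\in V$ of $(*)$ form a coset of $K$. Each
of them defines a linear form $\varphi_v(s',t')=(s'Q_1+t'Q_2)(x,v)$ on $\C^2$,
and $v\in T$ means that $\varphi_v=0$. The restriction of $\varphi_v$ to $U_x$
is the $\gamma_x$-pairing with $(s,t)$. By moving $v$ in its coset, we can add
to $\varphi_v$ any linear form which vanishes on $U_x$. So some solution lies in
$T$ if and only if $(s,t)$ is in the radical of $\gamma_x$.
\end{proof}

To find a local equation for $\Delta$, choose a complement $W$ to $K$ in $V$.
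For small $(s,t)$, the form $Q_0+sQ_1+tQ_2$ is nondegenerate on $W$. After a
holomorphic change of basis, it is therefore the orthogonal sum of its
restriction to $W$ and its Schur complement, which is a form
$$A(s,t)=sA_1+tA_2+(\mbox{terms of order}\ge2)$$
on $K$. Near $\lambda$, the equation of $\Delta$ is $\det A=0$. In particular,
$r$ is at most the multiplicity of $\Delta$ at $\lambda$. The formula for the
Schur complement also gives, for $x\in Z_\lambda$ and $(s,t)\in U_x$,
\begin{equation}\label{schur}
A(s,t)(x,x)=-\gamma_x(s,t)+(\mbox{terms of order}\ge3).
\end{equation}

The minors of size $d-1$ of $Q_0+sQ_1+tQ_2$ generate the same ideal as the
minors of size $r-1$ of $A$. By the {\it order\/} of a branch of $\Delta$ at
$\lambda$, we mean the order of vanishing of this ideal on the normalization of
the branch.

\section{Singularities of the discriminant}

\begin{prop}\label{table}
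Let $X$ be a complete intersection having only nodes. Then $\Delta$ is a reduced
curve of degree $d$, and each $\lambda\in\Delta$ is described by a row of the
following table, which also defines the two types of nodes of $\Delta$.
\begin{center}\rm
\begin{tabular}{l|c|c|c}
$\Delta$ at $\lambda$ & corank & points of $Z_\lambda$ & order of each branch\\ \hline
smooth & 1 & 0 & 0\\
node of type I & 1 & 1 & 0\\
node of type II & 2 & 0 & 1\\
ordinary cusp & 2 & 1 & 2\\
tacnode & 2 & 2 & 2\\
ordinary triple point & 3 & 4 & 2
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
By (\ref{node}), $Z_\lambda$ is finite and reduced. It is defined by two
equations in $\PP^{r-1}$, so $r\le3$.

Suppose that $r=1$. If $Z_\lambda$ is empty, then $A$ has a nonzero linear part,
so $\Delta$ is smooth at $\lambda$. If $Z_\lambda=\{x\}$, then $U_x=\C^2$, and
$\Delta$ has a node by (\ref{node}) and equation (\ref{schur}). The orders are
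$0$.

Suppose that $r=2$. We choose coordinates $u,v$ on $K$ and generators $Q_1,Q_2$
to suit each of three cases.

If $Z_\lambda$ is empty, we may take $A_1=u^2$ and $A_2=v^2$. Then $\det A$ has
initial form $st$, and the entries of $A$ generate the ideal $(s,t)$. So we have
a node whose branches have order $1$.

If $Z_\lambda$ is one reduced point, we may take $A_1=2uv$ and $A_2=v^2$. Then
$x=(1,0)$ and $U_x=\{s=0\}$. By (\ref{node}), $\gamma:=\gamma_x(0,1)\ne0$. Give
$s$ and $t$ the weights $3$ and $2$. The initial forms of the entries of $A$ are
$$\begin{pmatrix}-\gamma t^2&s\\ s&t\end{pmatrix},$$
and that of $\det A$ is $-s^2-\gamma t^3$. So we have a cusp, of order $2$.

If $Z_\lambda$ consists of two points, we may take $A_1=2uv$ and $A_2=0$. For
both points $U_x=\{s=0\}$. Give $s$ and $t$ the weights $2$ and $1$. The initial
forms of the entries of $A$ are
$$\begin{pmatrix}-\gamma t^2&s+\kappa t^2\\ s+\kappa t^2&-\gamma't^2\end{pmatrix}$$
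for some $\kappa\in\C$, where $\gamma\gamma'\ne0$ by (\ref{node}). The initial
form of $\det A$ is $\gamma\gamma't^4-(s+\kappa t^2)^2$. So we have a tacnode
whose branches have order $2$.

Finally, suppose that $r=3$. The conics $A_1,A_2$ meet transversally in four
points. Their pencil has exactly three singular members, each of rank $2$. Hence
the cubic $\det(sA_1+tA_2)$ has distinct roots, and $\Delta$ has an ordinary
triple point. On a branch with parameter $z$, we have $A=zA'+O(z^2)$ with $A'$
of rank $2$, so the order is $2$.

In every case $\det A$ is a nonzero reduced germ. Hence $\Delta$ is a reduced
curve.
\end{proof}

We will need a partial converse.

\begin{prop}\label{converse}
Consider a net whose discriminant is a reduced curve having only nodes and
ordinary triple points. Assume that the corank is $3$ at each triple point. Let
$t$ be the number of triple points, and let $a$ be the number of nodes of
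$\Delta$ with corank $1$. Then $X$ is a complete intersection with exactly
$a+4t$ nodes and no other singularities.
\end{prop}

\begin{proof}
At a smooth point of $\Delta$, the corank is $1$ and $A$ has a nonzero linear
part, so $Z_\lambda$ is empty. At a node with corank $1$ the linear part
vanishes. Then $Z_\lambda$ is a point $x$ with $U_x=\C^2$, and $\gamma_x$ is
nondegenerate by equation (\ref{schur}).

At the remaining points the corank equals the multiplicity. The determinant of
the pencil spanned by $A_1,A_2$ therefore defines the tangent cone of $\Delta$,
and so it has distinct roots. Hence the pencil can be diagonalized, with
pairwise nonproportional linear forms on the diagonal. For $r=2$ it has no base
point. For $r=3$ it has four reduced base points, at which $U_x=0$. Now apply
(\ref{node}).
\end{proof}

\section{The code of the discriminant}

In this section and the next, $X$ is a complete intersection having only nodes.
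Call a set $N$ of nodes of $\Delta$ {\it even\/} if every irreducible component
of $\Delta$ has an even number of branches at the points of $N$. The even sets
form a binary linear code. It is the cycle code of the graph whose vertices are
the components of $\Delta$ and whose edges are the nodes of $\Delta$.

The use of binary codes to bound numbers of nodes goes back to Beauville
\cite{Be2}. Parity conditions like the following are familiar from the theory of
theta-characteristics on singular curves \cite{Ha,Wa1}.

\begin{prop}\label{parity}
Let $C$ be an irreducible component of $\Delta$, of degree $e$.
\begin{enumerate}
\item[\rm(a)] The number of branches of $C$ at nodes of type {\rm II} is
congruent to $e(d-1)$ modulo $2$.
\item[\rm(b)] The number of branches of $C$ at nodes of type {\rm I} is even.
Thus the nodes of type {\rm I} form an even set.
\end{enumerate}
\end{prop}

\begin{proof}
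Let $\tilde C$ be the normalization of $C$. The corank is $1$ at a general point
of $C$, and the kernels extend to a line subbundle
$\mathcal K\subset V\otimes\OO_{\tilde C}$. The adjugate of $Q_\lambda$ is a
nonzero section of $S^2V\otimes\OO_{\tilde C}(d-1)$. It lies in the subbundle
$\mathcal K^{\otimes2}(d-1)$ at a general point, and hence everywhere. Counting
its zeros, we find that the orders of the branches of $C$ add up to
$$2\deg\mathcal K+e(d-1).$$
By (\ref{table}), the branches of odd order are exactly those at nodes of type
II. This proves (a).

Let $C'$ be the union of the other components of $\Delta$. A cusp, tacnode or
triple point of $\Delta$ contributes $0$ or $2$ to $C\cdot C'=e(d-e)$. A node
contributes $1$ if exactly one of its branches belongs to $C$, and $0$
otherwise. So the total number of branches of $C$ at nodes is congruent to
$e(d-e)$, and hence to $e(d-1)$, modulo $2$. Now (b) follows from (a).
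\end{proof}

\section{The upper bound}

\begin{theorem}\label{upper}
For every $n\ge5$ we have $\mu(n)\le\beta(n)$. Moreover, $\mu(6)\le27$.
\end{theorem}

\begin{proof}
Suppose that $\Delta$ has $a$ nodes of type I, $b$ nodes of type II, $c$ cusps,
$f$ tacnodes and $t$ triple points. Put
$$\varepsilon=a+c+2f+3t.$$
By (\ref{node}) and (\ref{table}), the number of nodes of $X$ is
$$\mu=a+c+2f+4t=\varepsilon+t.$$
The sum of the delta invariants of the singularities of $\Delta$ is
$\varepsilon+b$. If $\Delta$ has $m$ components, the genus formula therefore
gives
\begin{equation}\label{genus}
\varepsilon+b\ \le\ \frac{(d-1)(d-2)}2+m-1\ =\ \frac{d(d-3)}2+m.
\end{equation}

Let $D=d\lfloor(d-1)/2\rfloor$, so that $\beta(n)=4\lfloor D/3\rfloor$. We claim
that $\varepsilon\le D$, and that equality forces every component of $\Delta$ to
be smooth.

If $d$ is odd, we use $m\le d$ and $b\ge0$ in (\ref{genus}). We get
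$\varepsilon\le d(d-1)/2=D$, with equality only if $\Delta$ is a union of lines.

If $d$ is even, then by (\ref{parity})(a) each component of odd degree has a
branch at a node of type II. So $b\ge m'/2$, where $m'$ is the number of such
components. A component of degree $e$ contributes $1/2$ or $1$ to $m-m'/2$,
according as $e$ is odd or even. This contribution is at most $e/2$, with
equality only for $e\le2$. Hence $m-b\le d/2$, and (\ref{genus}) gives
$\varepsilon\le d(d-2)/2=D$. Equality holds only if every component is a line or
a smooth conic. This proves the claim.

Since $3t\le\varepsilon$, we obtain
$$\mu\ \le\ D+\lfloor D/3\rfloor.$$
Both $d(d-1)/2$ and, for even $d$, $d(d-2)/2$ are congruent to $0$ or $1$ modulo
$3$. If $3$ divides $D$, the bound just obtained is $\beta(n)$. If
$D\equiv1\pmod3$, it is $\beta(n)+1$, and we must exclude equality. Equality
would mean that $\varepsilon=D$ and $3t=D-1$, so that $a+c+2f=1$. The components
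of $\Delta$ are then smooth, so $c=0$ and $a=1$. But the two branches of the
single node of type I lie on different components, contradicting
(\ref{parity})(b).

For $n=6$ we have $D=21$. If $\mu=28$, then $\varepsilon=21$ and $t=7$, so
$\Delta$ consists of seven lines with seven triple points. This is the Fano
configuration, which exists only in characteristic $2$.
\end{proof}

\section{Nets attached to polygons}

We now realize certain even sets as sets of nodes of type I. The following lemma
is a homogeneous version of the classical evaluation of the determinant of the
distance matrix of points on a line; compare \cite{GP}.

\begin{lemma}\label{distance}
Let $v_1,\dots,v_k\in\C^2$, with $k\ge2$. Let $M$ be the symmetric $k\times k$
matrix with $M_{ij}=\det(v_i,v_j)$ for $i\le j$. Then
$$\det M=(-1)^{k-1}2^{k-2}\,M_{12}M_{23}\cdots M_{k-1,k}\cdot M_{1k}.$$
If all the $v_i$ are nonzero, the corank of $M$ is the number of zeros in the
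list $M_{12},\dots,M_{k-1,k},M_{1k}$.
\end{lemma}

\begin{proof}
By continuity we may assume that all the $v_i$ are nonzero. Both assertions are
unaffected by a change of basis in $\C^2$ and by rescaling the $v_i$. So we may
take $v_i=(1,x_i)$, and then $M_{ij}=x_j-x_i$ for $i\le j$.

Let $e_1,\dots,e_k$ be the standard basis of $\C^k$. For $1\le i<k$, put
$f_i=e_{i+1}-e_i$ and $u_i=x_{i+1}-x_i$. Then $M(f_i,e_j)$ equals $u_i$ if
$j\le i$, and $-u_i$ if $j>i$. With $g=(e_1+e_k)/2$, it follows that
$f_1,\dots,f_{k-1},g$ are pairwise orthogonal for $M$, and that
$$M(f_i,f_i)=-2u_i,\qquad M(g,g)=(x_k-x_1)/2.$$
These vectors form a basis of determinant $\pm1$, and the lemma follows.
\end{proof}

By an {\it arrangement\/} we mean a finite set of distinct lines in $\PP^2$, no
four of them concurrent. A {\it polygon\/} in an arrangement is a cyclic
sequence of $k\ge3$ distinct lines $L_1,\dots,L_k$, its {\it sides}, such that
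each {\it vertex\/} $p_i=L_i\cap L_{i+1}$ is a double point of the arrangement.
Indices are taken modulo $k$. The vertices of a polygon form an even set.

\begin{prop}\label{construction}
Suppose that an arrangement of $n+1$ lines has $t$ triple points. Suppose that
it contains a collection of polygons (possibly empty), no two with a common
side, having $a$ vertices in all. Then $\mu(n)\ge4t+a$.
\end{prop}

\begin{proof}
Take one of the polygons, and represent its vertices by vectors
$p_1,\dots,p_k\in\C^3$. Let $M(\lambda)$ be the symmetric matrix of linear forms
with
$$M(\lambda)_{ij}=\det(\lambda,p_i,p_j)\qquad(i\le j).$$
This is the matrix of (\ref{distance}) for the images $v_i$ of the $p_i$ in
$\C^3/\C\lambda$. The side $L_i$ joins the distinct points $p_{i-1}$ and $p_i$.
Hence $\det M(\lambda)$ is a nonzero multiple of the product of the equations of
the sides. If $\lambda$ is not a vertex, then all the $v_i$ are nonzero, and the
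corank of $M(\lambda)$ is the number of sides through $\lambda$.

If $\lambda=p_i$, the $i$th row and column vanish. Deleting them leaves the
matrix of (\ref{distance}) for the other $k-1$ vectors. One factor of its
determinant is $\pm\det(p_i,p_{i-1},p_{i+1})$, which is nonzero since
$L_i\ne L_{i+1}$. The other factors are the equations of the remaining sides,
evaluated at $p_i$. They are nonzero since $p_i$ is a double point. So the
corank at $p_i$ is $1$.

Let $Q_\lambda$ be the block diagonal matrix with one block $M(\lambda)$ for
each polygon, and one $1\times1$ block for each remaining line, namely an
equation of that line. It has size $n+1$, and its discriminant is the union of
the lines. Its corank is $1$ at the $a$ vertices. At every other point, its
corank is the number of lines through that point. Now apply (\ref{converse}).
\end{proof}

\section{The lower bound and the exact values}

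We use the arrangements coming from subgroups of a plane cubic, as in the work
of Sylvester and of Burr, Gr\"unbaum and Sloane \cite{BGS} on the orchard
problem.

Let $E$ be a smooth cubic in the dual plane, with a flex as origin. Let
$G\subset E$ be a finite subgroup of order $g$. Let $G_1$ be its subgroup of
elements of odd order, and put $g_1=|G_1|$. Let $h$ be the number of $x\in G$
with $3x=0$. The points of $G$ are $g$ lines in $\PP^2$. No four of them are
concurrent, and three distinct ones are concurrent exactly when their sum is
zero.

There are $g^2$ ordered triples with sum zero, and $3g-2h$ of them have a
repeated entry. So the number of triple points is
$$t=(g^2-3g+2h)/6.$$
If $3x\ne0$, the lines $x$ and $-2x$ are distinct and meet in a double point.
The map $x\mapsto-2x$ permutes the $g_1-h$ elements of $G_1$ with $3x\ne0$. All
its cycles have length at least $3$, since $4x=x$ implies $3x=0$. These cycles
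are polygons with no common side, and they have $g_1-h$ vertices in all. By
(\ref{construction}),
\begin{equation}\label{group}
\mu(g-1)\ \ge\ \frac{2g^2-6g+h}{3}+g_1.
\end{equation}
If $g$ is odd, we can also delete the line $0$. This destroys the $(g-1)/2$
triple points $\{0,x,-x\}$, and leaves the polygons intact. Hence
\begin{equation}\label{deleted}
\mu(g-2)\ \ge\ \frac{2g^2-3g+h}{3}-2(g-1)\qquad(g\mbox{ odd}).
\end{equation}

\begin{theorem}\label{main}
For every $n\ge5$,
$$\beta(n)-\frac{n+1}3\ \le\ \mu(n)\ \le\ \beta(n).$$
We have $\mu(n)=\beta(n)$ for $n=5,7,8,9,15,17$, and $\mu(6)=27$.
\end{theorem}

\begin{proof}
The upper bounds were proved in (\ref{upper}). For even $n$, take $G$ cyclic of
order $n+1$ in (\ref{group}). Since $h\ge1$, we get
$$\mu(n)\ \ge\ \frac{n(2n+1)}3\ =\ \frac{2n(n+1)}3-\frac n3\ \ge\ \beta(n)-\frac n3.$$
For odd $n$, take $G$ cyclic of order $n+2$ in (\ref{deleted}). We get
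$$\mu(n)\ \ge\ \frac{(n+1)(2n-3)}3\ =\ \frac{2(n^2-1)}3-\frac{n+1}3\ \ge\
\beta(n)-\frac{n+1}3.$$

Five of the exact values come from the following choices.
$$\begin{array}{c|c|c|c|c|c}
n&G&\mbox{inequality}&t&a&4t+a\\ \hline
5&\Z/6&(\ref{group})&4&0&16\\
7&\Z/3\times\Z/3&(\ref{deleted})&8&0&32\\
8&\Z/3\times\Z/3&(\ref{group})&12&0&48\\
9&\Z/10&(\ref{group})&12&4&52\\
17&\Z/3\times\Z/6&(\ref{group})&48&0&192
\end{array}$$

For $n=6$, take the three coordinate lines and the four lines
$\lambda_0\pm\lambda_1\pm\lambda_2=0$. There are six triple points, and the
coordinate lines form a polygon. So $\mu(6)\ge27$.

For $n=15$, we use the known fact \cite{BGS} that there is a set of $16$ points
in the real plane for which $37$ lines contain exactly three of the points.
These lines account for $111$ of the $120$ pairs of points. Each point belongs
to an odd number of the $9$ remaining pairs. If four of the points were
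collinear, each of them would belong to at least three remaining pairs, and we
would get $18\ge4\cdot3+12$, which is false. So the dual lines form an
arrangement, with $37$ triple points. By (\ref{construction}),
$\mu(15)\ge148=\beta(15)$.
\end{proof}

\section*{Appendix}

Here are equations for the extremal varieties in $\PP^8$ and $\PP^7$. Let
$\omega$ be a primitive cube root of unity, and use coordinates $x_j,y_j,z_j$
$(j=0,1,2)$ on $\PP^8$. Consider the fivefold
$$\sum_j x_j^2=\sum_j\omega^jz_j^2,\qquad
\sum_j y_j^2=\sum_j\omega^jx_j^2,\qquad
\sum_j z_j^2=\sum_j\omega^jy_j^2.$$
Its discriminant is
$(\lambda_0^3-\lambda_1^3)(\lambda_1^3-\lambda_2^3)(\lambda_2^3-\lambda_0^3)=0$.
These nine lines have twelve triple points, four on each line. By
(\ref{converse}), the fivefold has $48$ nodes, and its section by the hyperplane
$z_0=0$ is a fourfold with $32$ nodes.

\end{document}
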